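# A projection proof of the SuperMix recovery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Castro, Gadat, Marteau and Maugis-Rabusseau proved that the Beurling-LASSO recovers a $K$-component location mixture in $\mathbb R^d$. It detects the atoms, estimates their weights and, under a non-degeneracy condition, returns exactly $K$ atoms. We give a short, self-contained proof. All the certificates needed for the error bounds come from one orthogonal projection, and no derivative of a kernel is estimated. For atoms at mutual distance at least $\Delta$, the proof also weakens the bandwidth condition from $m\gtrsim\sqrt K\,d^{3/2}/\min(\Delta,1)$ to $m\ge 22K^{1/4}/\Delta$.

## 1. Introduction

The main theorem of [1] is its Theorem 1, stated in full as Theorem 10 (error bounds) and Theorem 11 (support stability). The main difficulty is to construct *dual certificates*. These are band-limited functions that take prescribed values at the atoms and satisfy quadratic bounds around them.

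**Previous proofs.** The construction in [1] follows Candès and Fernandez-Granda [2]. It prescribes values and gradients, solves a system of size $K(d+1)$ by a Schur complement, and expands the solution using derivatives up to order four. Points far from the atoms need a separate argument. The construction is then repeated for $K$ further certificates, which control the weights.

Poon, Keriven and Peyré [3] turned this method into a general theorem for kernels satisfying curvature and derivative-decay conditions. De Castro, Gribonval and Jouvin [4] verified these conditions for the $\mathrm{sinc}^4$ kernel and applied them to mixtures. Theirs is the best result I know for this estimator. The error is of order $\sqrt K$ times the noise level, on regions of adjustable radius, with constants that may depend on $d$. Support stability is proved in [1] by the method of Duval and Peyré [5].

**What is new.** The contribution is the proof, which makes three simplifications.

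1. One inequality, (6) below, controls the main certificate on all of $\mathbb R^d$. It uses only a $K\times K$ Gram matrix and a pointwise bound on the kernel. There are no gradient conditions, Taylor expansions or near/far cases.
2. The weight certificates need no further interpolation. They are $3\ell_k^2-2\ell_k^3$, where the $\ell_k$ are the coordinates of the same projection.
3. One optimality inequality, (8), gives both the error bounds and support stability. We need no dual program, noiseless auxiliary problem or exact-recovery theorem.

The resulting bandwidth condition is explicit and independent of $d$. We also replace the factor $K^2$ of [1] by $\sqrt K$, as in [4], and we bound the sum of all $K$ weight errors at this rate.

**Borrowed ideas.** The projection is the one behind Schmidt's MUSIC method [6] and the power function of kernel interpolation. Kunis, Peter, Römer and von der Ohe [7] observed that it gives a dual certificate on the torus. Catala, Hockmann, Kunis and Wageringel [8] bounded that certificate using singular-value estimates for Vandermonde matrices with clustered nodes. Fannjiang and Li [9] analyse its optimisation landscape.

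The passage from certificates to error bounds follows [10, 11], and the concavity argument in Section 5 follows [5]. The cubic $3x^2-2x^3$ is familiar from McWeeny's purification of approximate projections [12]. No result from these papers is assumed.

## 2. Setting and results

Let $\mu^0=\sum_{k=1}^K a_k\delta_{t_k}$ be a probability measure with all $a_k>0$. Write $S=\{t_1,\dots,t_K\}$ and $\Delta=\min_{j\ne k}|t_j-t_k|$, with $\Delta=\infty$ if $K=1$. The near and far regions are
$$N_k(\varepsilon)=\{t:|t-t_k|\le\varepsilon\},\qquad F(\varepsilon)=\mathbb R^d\setminus\bigcup_kN_k(\varepsilon).$$

We observe independent samples $X_1,\dots,X_n$ with density $\varphi*\mu^0$, where $\varphi$ is a known even probability density. Put $\mathcal F\mu(\omega)=\int e^{-i\omega\cdot t}d\mu(t)$ and $\sigma=\mathcal F\varphi$.

The data-fitting kernel is $\lambda(x)=\int e^{i\omega\cdot x}\Lambda(\omega)\,d\omega$, where $\Lambda\ge0$ is even and integrable. Thus $\Lambda$ is the function written $\mathcal F[\lambda]$ in [1], normalised as in its Section 5.1. In the reproducing kernel Hilbert space of $\lambda$, every finite signed measure $\nu$ satisfies
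$$\|\lambda*\nu\|^2=\iint\lambda(x-x')\,d\nu(x)\,d\nu(x')=\int|\mathcal F\nu|^2\Lambda .$$
We therefore work in the isometric real Hilbert space $H=\{c\in L^2(\Lambda):c(-\omega)=\overline{c(\omega)}\}$. Set
$$y(\omega)=\frac1n\sum_{l=1}^n e^{-i\omega\cdot X_l},\qquad A\mu=\sigma\,\mathcal F\mu,\qquad A^*c(t)=\int e^{i\omega\cdot t}c\,\sigma\Lambda\,d\omega .$$
Then $A^*c\in C_0(\mathbb R^d)$ and $\langle c,A\mu\rangle=\int A^*c\,d\mu$.

The estimator of [1] is any minimiser $\hat\mu$ of
$$\tfrac12\|y-A\mu\|^2+\kappa\|\mu\|_1$$
over finite signed measures, where $\|\cdot\|_1$ is the total variation norm. Minimisers exist because the objective is weak-* lower semicontinuous and has bounded sublevel sets.

The noise $\Gamma=y-A\mu^0$ is the centred average of $n$ independent vectors of norm $\sqrt{\lambda(0)}$. Hence $\mathbb E\Gamma=0$ and $\mathbb E\|\Gamma\|^2\le\lambda(0)/n$. Fix any $\rho>0$ with $\mathbb E\|\Gamma\|^2\le\rho^2$.

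Call $c\in H$ a **certificate** if $|A^*c|\le1$ everywhere and $A^*c=1$ on $S$. For a bandwidth $m>0$, put
$$\Omega=[-4m,4m]^d,\qquad \beta=\inf_\Omega\sigma^2\Lambda,\qquad B=\sqrt{\frac{K\,(3/4)^{d-1}}{m^d\beta}} .$$

**Theorem 1 (error bounds).** *Suppose that $\beta>0$ and $m\Delta\ge22K^{1/4}$. Then there is a certificate of norm at most $B$.*

*Let $b$ be any number such that some certificate has norm at most $b$, for example any $b\ge B$. Take $\kappa=\rho/b$ and put $\mathcal E=2\rho\max(b,B)$. Then, for $0<\varepsilon\le1/m$,*
$$\mathbb E\,\hat\mu^-(\mathbb R^d)\le\mathcal E,\qquad 
\mathbb E\,|\hat\mu|(F(\varepsilon))\le\frac{30\,\mathcal E}{(m\varepsilon)^2},\qquad 
\mathbb E\sum_{k=1}^K\big|\hat\mu(N_k(\varepsilon))-a_k\big|\le\frac{60\,\mathcal E}{(m\varepsilon)^2}.$$

The certificates form a closed convex set. The non-degeneracy condition of [1] reads as follows.

**(NDB)** This set is nonempty, and its element $c_0$ of least norm has the following property. For some $q,r>0$, the function $P_0=A^*c_0$ satisfies $|P_0|\le1-q$ on $F(r)$ and $\nabla^2P_0\preceq-qI$ on each $N_k(r)$.

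For support stability we also use the regularity condition
$$\int|\omega|^4\sigma^2\Lambda<\infty.\tag{R}$$
It holds automatically for the low-pass kernel of [1, Theorem 1]. For general $\lambda$, it is not listed in [1, Theorem 11], but it is assumed tacitly there. The proof in its Appendix E uses a bound $\sup_t\|\nabla^2A^*c(t)\|\le C\|c\|$, which is equivalent to (R).

**Theorem 2 (support stability).** *Assume (NDB) and (R). Let $0<\alpha<1/2$ and $\kappa=\sqrt{\lambda(0)}\,n^{-\alpha}$. There are events $W_n$ of probability at least $1-\exp(-n^{1/2-\alpha})$ on which, for $n$ large, every minimiser has the form*
$$\hat\mu=\sum_{k=1}^K\hat a_k\delta_{\hat t_k},\qquad \hat a_k>0,$$
*with exactly one atom in each $N_k(r)$. Moreover, $(\hat a_k,\hat t_k)\to(a_k,t_k)$ uniformly on $W_n$ as $n\to\infty$.*

### These statements contain the theorem of [1]

The bandwidth condition of [1], with implicit constant $22$, implies ours. The bounds of [1] are expressed through
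$$\mathcal C_m=K^2/\sqrt{m^d\beta}\ \ge\ B .$$
Its tuning is $\kappa=\rho/\|c\|$, where $c$ is a certificate with $\|c\|\le\mathcal C_m$. (As in [1], any implicit constant in this last inequality is absorbed into $\mathcal C_m$.) Theorem 1 applies with $b=\|c\|$ to every such certificate, whether the one built there or the one built here. It gives
$$\mathcal E\le2\rho\,\mathcal C_m\le\tfrac{3\sqrt2}{2}\rho\,\mathcal C_m .$$
The three parts of [1, Theorem 10] follow, with its constants equal to $\upsilon=1$ and $\gamma=\mathcal C=1/30$.

- *Negative part and far region.* Take $\varepsilon=1/(md)$. The two bounds are $\mathcal E$ and $30d^2\mathcal E\le 30d^3\mathcal E$.
- *Spike detection.* If $\mathbb E\hat\mu^+(U)>30d^3\mathcal E$, then $U\not\subset F(d^{-3/2}/m)$. Hence $\operatorname{dist}(U,S)^2\le1/(d^3m^2)$.
- *Weights.* For $\varepsilon=1/(md)$, the total expected error is at most $60d^2\mathcal E$. The proof in [1] has a factor of order $d^3$ here, for each single weight.

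When $b\le B$, the factor $(3/4)^{(d-1)/2}$ in $B$ absorbs these powers of $d$. The bounds are then absolute constants times $\rho\,\mathcal C_m$.

Theorem 2 is [1, Theorem 11], with its universal constant equal to $1$. Finally, [1, Theorem 1] is the low-pass case $\Lambda=2^{-d}\mathbf 1_\Omega$, $\rho=\sqrt{(4m)^d/n}$. Its hypothesis that $\sigma$ has no zero in $\Omega$ gives $\beta>0$.

## 3. The certificates

**Lemma 3.** *Let $m\Delta\ge22K^{1/4}$. There are real, continuous, integrable functions $P,Q_1,\dots,Q_K$, with Fourier transforms supported in $\Omega$, such that $0\le P\le1$, $P=1$ on $S$, and*
$$\sum_k|Q_k|\le6P,\qquad \int P\le\frac43K\Big(\frac{3\pi}{2m}\Big)^d.\tag{1}$$
*Moreover, whenever $t_j$ is a point of $S$ nearest to $t$,*
$$1-P(t)\ge\frac{\min(1,m^2|t-t_j|^2)}{30},\qquad 
\sum_k|Q_k(t)-\mathbf 1_{k=j}|\le24\,(1-P(t)).\tag{2}$$

**Proof.** *The kernel.* With $\operatorname{sinc}u=\sin(u)/u$, let
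$$s(x)=\prod_{i=1}^d\operatorname{sinc}^2(mx_i/3),\qquad g=s^2 .$$
Both are characteristic functions, and $0\le g\le s\le1$. The Fourier transform of $g$ is supported in $\frac13\Omega$.

We have $\operatorname{sinc}^2u\le(1+u^2/3)^{-1}$. For $|u|\le\pi$, this holds because Euler's product gives $0\le \operatorname{sinc}u\le e^{-u^2/6}$. For $|u|>\pi$, it follows from $|\sin u|\le1$. Multiplying over the coordinates gives $g(x)\le(1+m^2|x|^2/27)^{-2}$. Since $(27/121)^2<1/20$, we obtain
$$1-g(x)\ge\frac{\min(1,m^2|x|^2)}{15}\ \text{ for all }x,\qquad 
g(x)\le\frac1{20K}\ \text{ for }|x|\ge\frac\Delta2.\tag{3}$$

Since $g$ is positive definite, there are unit vectors $u_t$ in a real Hilbert space with $\langle u_t,u_{t'}\rangle=g(t-t')$. The same is true of $s$, and Cauchy–Schwarz applied to its vectors gives the standard inequality
$$|s(x)-s(x')|^2\le2-2s(x-x')\le2-2g(x-x').\tag{4}$$

*The construction.* Let $\Pi$ be the orthogonal projection onto the span of $u_{t_1},\dots,u_{t_K}$. By (3) and Gershgorin's theorem, their Gram matrix satisfies $G\succeq\frac{19}{20}I$. For any vector $w$, we have $\Pi w=\sum_k\xi_ku_{t_k}$ with $\xi=G^{-1}(\langle w,u_{t_k}\rangle)_k$. Consequently,
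$$\frac{19}{20}\sum_k\xi_k^2\ \le\ \|\Pi w\|^2\ \le\ \frac{20}{19}\sum_k\langle w,u_{t_k}\rangle^2.\tag{5}$$
Define $\ell_k$, $P$ and $Q_k$ by
$$\boxed{\ \Pi u_t=\sum_k\ell_k(t)\,u_{t_k},\qquad P(t)=\|\Pi u_t\|^2,\qquad Q_k=3\ell_k^2-2\ell_k^3.\ }$$
Clearly $0\le P\le1$ and $P=1$ on $S$. Each $\ell_k$ is a linear combination of translates of $g$. The functions $P$ and $Q_k$ are polynomials in the $\ell_k$, of degree at most three and without constant term. So they are continuous and integrable, with Fourier transforms supported in $\Omega$.

*Proof of (1).* Apply (5) to $w=u_t$. The left inequality gives $\sum_k\ell_k^2\le\frac{20}{19}P$, and in particular $|\ell_k|\le1.1$. The factorisations
$$Q_k=\ell_k^2(3-2\ell_k),\qquad 1-Q_k=(1-\ell_k)^2(1+2\ell_k)$$
then show that
$$|Q_k-e|\le5.2\,(\ell_k-e)^2\qquad\text{for }e\in\{0,1\}.\tag{$*$}$$
Taking $e=0$ gives $\sum_k|Q_k|\le6P$.

The right inequality in (5) gives $\int P\le\frac{20}{19}K\int g^2$. The classical value $\int_{\mathbb R}\operatorname{sinc}^8=151\pi/315<\pi/2$ shows that $\int g^2\le(3\pi/(2m))^d$. This proves (1).

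*Proof of (2).* Take $w=u_t-u_{t_j}$, so that $\|w\|^2=2-2g(t-t_j)\le2$. First,
$$\langle w,u_{t_j}\rangle^2=\tfrac14\|w\|^4\le\tfrac12\|w\|^2 .$$
For $k\ne j$, both $t$ and $t_j$ are at distance at least $\Delta/2$ from $t_k$. Factoring a difference of squares and using (3) and (4),
$$\langle w,u_{t_k}\rangle^2=\big(s(t-t_k)-s(t_j-t_k)\big)^2\big(s(t-t_k)+s(t_j-t_k)\big)^2\le\frac{\|w\|^2}{5K}.$$
Hence (5) yields the key inequality
$$\|\Pi w\|^2\le\frac{20}{19}\Big(\frac12+\frac15\Big)\|w\|^2\le\frac34\|w\|^2.\tag{6}$$
Since $(I-\Pi)u_t=(I-\Pi)w$, Pythagoras' theorem gives
$$1-P(t)=\|w\|^2-\|\Pi w\|^2\ge\tfrac14\|w\|^2=\tfrac12\big(1-g(t-t_j)\big).$$
Together with (3), this is the first half of (2).

The coordinates of $\Pi w$ are $\ell_k(t)-\mathbf 1_{k=j}$. So $(*)$ and (5) give the second half:
$$\sum_k|Q_k(t)-\mathbf 1_{k=j}|\le6\|\Pi w\|^2\le6\|w\|^2\le24\,(1-P(t)).\qquad\blacksquare$$

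## 4. The error bounds

### The optimality inequality

This subsection uses none of the hypotheses of the two theorems. Put
$$\nu=\hat\mu-\mu^0,\qquad z=A\nu,\qquad \hat c=\frac{y-A\hat\mu}{\kappa}=\frac{\Gamma-z}{\kappa},\qquad\hat\eta=A^*\hat c .$$
Compare the objective at $\hat\mu$ and at $\hat\mu+\tau(\mu-\hat\mu)$, and let $\tau\downarrow0$. This gives $\|\mu\|_1-\|\hat\mu\|_1\ge\int\hat\eta\,d(\mu-\hat\mu)$ for every $\mu$. The choices $\mu=\hat\mu\pm\delta_t$ and $\mu=0$ yield
$$|\hat\eta|\le1,\qquad\int\hat\eta\,d\hat\mu=\|\hat\mu\|_1.\tag{7}$$
Any certificate $c$ satisfies $\langle c,z\rangle=\int A^*c\,d\hat\mu-1$. Therefore
$$\langle c,z\rangle\ \le\ \|\hat\mu\|_1-1\ =\ \langle\hat c,z\rangle-\sum_ka_k\big(1-\hat\eta(t_k)\big)\ \le\ \langle\hat c,z\rangle.\tag{8}$$

### Proof of Theorem 1

Let $f$ be a real linear combination of $P,Q_1,\dots,Q_K$ with $|f|\le CP$. Put $c_f=(2\pi)^{-d}\mathcal Ff/(\sigma\Lambda)$ on $\Omega$, and $c_f=0$ elsewhere. Fourier inversion gives $A^*c_f=f$. By Plancherel's theorem, $P^2\le P$ and (1),
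$$\|c_f\|^2\le\frac{\int f^2}{(2\pi)^d\beta}\le C^2B^2,\qquad\text{so}\qquad\Big|\int f\,d\nu\Big|\le CB\|z\|.\tag{9}$$
In particular, $c_P$ is a certificate of norm at most $B$.

Now fix a certificate $c$ with $\|c\|\le b$. Substituting $\hat c=(\Gamma-z)/\kappa$ in (8) gives
$$\|z\|^2\le\langle\Gamma-\kappa c,z\rangle,\qquad 
\|\hat\mu\|_1-1\le\frac{\langle\Gamma-z,z\rangle}{\kappa}\le\frac{\|\Gamma\|^2}{4\kappa}.$$
Thus $\|z\|\le\|\Gamma-\kappa c\|$. Since $\mathbb E\Gamma=0$ and $\kappa\|c\|\le\rho$, we get $\mathbb E\|z\|\le\sqrt2\,\rho$.

Consider the Bregman divergence
$$D=\int(1-P)\,d\hat\mu^++\int(1+P)\,d\hat\mu^-=\big(\|\hat\mu\|_1-1\big)-\int P\,d\nu .$$
By (9) and the preceding bounds,
$$\mathbb ED\le\frac{\rho b}{4}+\sqrt2\,\rho B\le\mathcal E .$$
Since $0\le P\le1$, we have $D\ge\hat\mu^-(\mathbb R^d)$. By (2), we also have
$$D\ge\int(1-P)\,d|\hat\mu|\ge\frac{(m\varepsilon)^2}{30}\,|\hat\mu|(F(\varepsilon)).$$
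This proves the first two bounds.

For the third, write $N_k=N_k(\varepsilon)$ and let $e_k\in\{-1,1\}$ be a sign of $\nu(N_k)=\hat\mu(N_k)-a_k$. Put
$$f=\sum_ke_kQ_k,\qquad \chi=\sum_ke_k\mathbf 1_{N_k}.$$
Since $\varepsilon<\Delta/2$, the atom nearest to any point of $N_k$ is $t_k$. Hence (2) gives
$$|\chi-f|\le24(1-P)+\mathbf 1_{F(\varepsilon)},$$
and in particular $\chi=f$ on $S$. Also $|f|\le6P$ by (1). Using (9), we conclude that
$$\sum_k|\nu(N_k)|=\int f\,d\nu+\int(\chi-f)\,d\hat\mu\le6B\|z\|+24D+|\hat\mu|(F(\varepsilon)).$$
The expectation of the right side is at most $30\mathcal E+30\mathcal E/(m\varepsilon)^2\le60\mathcal E/(m\varepsilon)^2$. $\blacksquare$

## 5. Support stability

We now prove Theorem 2.

*The events.* McDiarmid's inequality [13] states that if changing any one of $n$ independent variables changes $Z$ by at most $L$, then $\mathbb P(Z>\mathbb EZ+x)\le\exp(-2x^2/(nL^2))$. Apply it to $Z=\|\Gamma\|$, with $L=2\sqrt{\lambda(0)}/n$. For $v=n^{1/2-\alpha}$, it shows that
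$$W_n=\Big\{\|\Gamma\|\le(1+\sqrt{2v})\sqrt{\lambda(0)/n}\Big\}$$
has probability at least $1-e^{-v}$. On $W_n$, the vector $h=\Gamma/\kappa$ has norm at most $(1+\sqrt{2v})/v$, which tends to $0$.

For each $n$, choose an arbitrary outcome in $W_n$ and an arbitrary minimiser. It suffices to prove the conclusions along every such sequence, since this also gives the stated uniformity.

*Step 1: $\hat c\to c_0$.* Apply (8) with $c=c_0$ and $z=\kappa(h-\hat c)$:
$$0\le\sum_ka_k\big(1-\hat\eta(t_k)\big)\le\kappa\,\langle\hat c-c_0,\,h-\hat c\rangle.\tag{10}$$
Nonnegativity of the last term means that
$$\|\hat c-c_0\|^2\le\langle\hat c-c_0,\,h-c_0\rangle.\tag{11}$$
So $\hat c$ is bounded. Since $\kappa\to0$, it follows that $z\to0$ and, by (10), that $\hat\eta(t_k)\to1$ for each $k$.

Every subsequence has a further subsequence along which $\hat c$ converges weakly, say to $c$. Then $\hat\eta\to A^*c$ pointwise, so $c$ is a certificate. Since $c_0$ has least norm in the convex set of certificates, $\langle c-c_0,c_0\rangle\ge0$. The right side of (11) therefore tends to $-\langle c-c_0,c_0\rangle\le0$. Hence $\hat c\to c_0$ in norm, along the whole sequence.

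*Step 2: locations.* By (R) and Cauchy–Schwarz, $\hat\eta\to P_0$ and $\nabla^2\hat\eta\to\nabla^2P_0$ uniformly. By (NDB), for $n$ large we have $|\hat\eta|<1$ on $F(r)$ and $\nabla^2\hat\eta\prec0$ on each $N_k(r)$.

Thus $\hat\eta$ has a unique maximiser $\hat t_k$ on $N_k(r)$. It cannot take the value $-1$ on that ball, since this would be a global minimum with negative definite Hessian. So $|\hat\eta|<1$ outside $\{\hat t_1,\dots,\hat t_K\}$, and (7) forces $\hat\mu=\sum_k\hat a_k\delta_{\hat t_k}$.

The point $t_k$ is the unique maximiser of $P_0$ on $N_k(r)$, so uniform convergence gives $\hat t_k\to t_k$. The same uniqueness shows that $t_j\notin N_k(r)$ for $j\ne k$. Hence eventually $\hat t_j\notin N_k(r)$.

*Step 3: weights.* The vectors $A\delta_{t_k}$ are linearly independent. Indeed, a relation with coefficients $\xi_k$ makes the real-analytic function $\sum_k\xi_ke^{-i\omega\cdot t_k}$ vanish almost everywhere on $\{\sigma^2\Lambda>0\}$. This set has positive measure because $P_0\ne0$. The function therefore vanishes identically, and $\xi=0$.

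By dominated convergence $A\delta_{\hat t_k}\to A\delta_{t_k}$, so the Gram matrix of the $A\delta_{\hat t_k}$ converges to an invertible matrix. Finally,
$$\sum_k\hat a_kA\delta_{\hat t_k}=A\mu^0+z\ \longrightarrow\ \sum_ka_kA\delta_{t_k}.$$
Solving the Gram system gives $\hat a_k\to a_k>0$. $\blacksquare$

## References

1. Y. De Castro, S. Gadat, C. Marteau, C. Maugis-Rabusseau, *SuperMix: sparse regularization for mixtures*, Ann. Statist. 49 (2021), 1779–1809. Numbering follows arXiv:1907.10592.
2. E. Candès, C. Fernandez-Granda, *Towards a mathematical theory of super-resolution*, Comm. Pure Appl. Math. 67 (2014), 906–956.
3. C. Poon, N. Keriven, G. Peyré, *The geometry of off-the-grid compressed sensing*, Found. Comput. Math. 23 (2023), 241–327.
4. Y. De Castro, R. Gribonval, N. Jouvin, *Effective regions and kernels in continuous sparse regularisation, with application to sketched mixtures*, arXiv:2507.08444.
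5. V. Duval, G. Peyré, *Exact support recovery for sparse spikes deconvolution*, Found. Comput. Math. 15 (2015), 1315–1355.
6. R. Schmidt, *Multiple emitter location and signal parameter estimation*, IEEE Trans. Antennas Propag. 34 (1986), 276–280.
7. S. Kunis, T. Peter, T. Römer, U. von der Ohe, *A multivariate generalization of Prony's method*, Linear Algebra Appl. 490 (2016), 31–47.
8. P. Catala, M. Hockmann, S. Kunis, M. Wageringel, *Approximation and interpolation of singular measures by trigonometric polynomials*, arXiv:2203.10531.
9. A. Fannjiang, W. Li, *Multidimensional Gradient-MUSIC: a global nonconvex optimization framework for optimal resolution*, arXiv:2603.27379.
10. M. Burger, S. Osher, *Convergence rates of convex variational regularization*, Inverse Problems 20 (2004), 1411–1421.
11. J.-M. Azaïs, Y. De Castro, F. Gamboa, *Spike detection from inaccurate samplings*, Appl. Comput. Harmon. Anal. 38 (2015), 177–195.
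12. R. McWeeny, *Some recent advances in density matrix theory*, Rev. Mod. Phys. 32 (1960), 335–369.
13. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge University Press, 148–188.
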